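\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}

\title{On partial polynomial interpolation of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brambilla and Ottaviani proved that values and general linear combinations of first derivatives at general points give conditions of maximal rank on polynomials of degree $d\ge3$ in $n$ variables, apart from five cases. We extend this to derivatives of any order $r$: maximal rank holds for $d\ge 2r+1$, apart from finitely many pairs $(n,d)$. The bound $2r+1$ is sharp. For fixed $d$ and large $n$ we determine exactly which general unions of fat points impose independent conditions. We also give explicit ranges without exceptions, one of them independent of $n$.
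\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic zero. The polynomials of degree $\le d$ in $n$ variables over $K$ form a space of dimension $N=\binom{n+d}{d}$. Choose general points $P_1,\dots,P_k\in K^n$ and integers $r_i\ge0$ and $1\le a_i\le\binom{n+r_i-1}{r_i}$. At $P_i$ we prescribe all partial derivatives of order $<r_i$, and $a_i$ general linear combinations of those of order $r_i$. The value counts as the derivative of order $0$. This gives $l_i=\binom{n+r_i-1}{n}+a_i$ linear conditions at $P_i$.

The \emph{order} of this interpolation problem is $\max r_i$. The problem has \emph{maximal rank} if its conditions have rank $\min\{\sum l_i,N\}$. If $\sum l_i\le N$, this means that arbitrary data can be interpolated. If all the $a_i$ are as large as possible we have a \emph{Hermite problem}, which corresponds to fat points of multiplicities $r_i+1$.

For order $1$ and $d\ge3$, the main theorem of Brambilla and Ottaviani \cite{BO} gives maximal rank with five exceptions. Our main result covers every order.

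\begin{thm}\label{main}
Let $r\ge1$. Apart from finitely many pairs $(n,d)$, every problem of order $\le r$ with $d\ge2r+1$ has maximal rank.
\end{thm}

The bound cannot be lowered. In a Hermite problem with $r_i+r_j\ge d$, at least $d+2$ conditions involve only the restriction to the line $P_iP_j$, so they are dependent. Hence for $r<d\le2r$ two points of order $r$ fail to have maximal rank for all large $n$.

Theorem \ref{main} follows at once from the next two statements. The first says that, in many variables, lines are the only obstruction to independence besides the number of conditions.

\begin{thm}\label{fixed}
For every $d$ there is $n_0(d)$ such that, for $n\ge n_0(d)$, every problem with $r_i+r_j<d$ for all $i\ne j$ has maximal rank. In particular, for $n\ge n_0(d)$ a Hermite problem is solvable for all data if and only if
\[
\sum_i\binom{n+r_i}{n}\le\binom{n+d}{n}\qquad\text{and}\qquad r_i+r_j<d\quad\text{for all }i\ne j .
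\]
\end{thm}

\begin{thm}\label{large}
Let $r\ge1$, $m=r+1$ and $d\ge 2r$. Every problem of order $\le r$ has maximal rank if
\begin{equation}\label{crit}
\binom{n-1+d-2r}{n-1}\ge5m^2\binom{n+r}{r}^3 .
\end{equation}
The same conclusion holds for every $n$ if $d\ge3m^8$, and it holds if $n,d\ge10m$.
\end{thm}

Hermite problems of order $1$ were settled by Alexander and Hirschowitz \cite{AH1}. For higher order they proved maximal rank when $d$ exceeds an unspecified bound depending on both $r$ and $n$ \cite{AH2}. Much more precise results are known for small multiplicities in the plane \cite{CM,DJ} and in $\PP^3$ \cite{BB,BBCS}. For $k$ fat points of equal degree $\ell$ in any dimension, the arguments of Nenashev \cite{Ne} and of Blomenhofer and Casarotti \cite{BC} give maximal rank unless $k$ is within about $\ell$ of $N/\ell$. The recent work on Nagata's conjecture and Seshadri constants \cite{OA} concerns the leading behaviour as the multiplicities grow, not exact ranks.

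By apolarity, Theorem \ref{fixed} has the following consequence.

\begin{coro}
Fix $\delta$ and let $n$ be large. For every $k$ and every $0\le r<\delta$, the ideal generated by the $\delta$-th powers of $k$ general linear forms in $n+1$ variables has dimension $\min\{k\binom{n+r}{n},\binom{n+\delta+r}{n}\}$ in degree $\delta+r$.
\end{coro}

Boij, Dannetun and Lundqvist \cite{BDL} proved this for general forms of degree $\delta$, over any infinite field. That is Fr\"oberg's conjecture up to degree $2\delta-1$ for large $n$. In characteristic zero the corollary implies their statement by semicontinuity.

We do not compute $n_0(d)$, and we do not list the finitely many exceptions for $r\ge2$. Already for $n=2$, their description for all $r$ is the subject of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

In Section 2 we reduce to Hermite problems and recall the stationarity lemma of \cite{Ad,Ne,BC}. That lemma is too weak in the critical degree $2r+1$, and in Section 3 we prove a refinement of it. Theorem \ref{fixed} is proved in Section 4 by cutting the fat points into pieces of all orders. The degeneration is in the spirit of the differential Horace method \cite{AH2} and of the monomial methods of \cite{Dr,DJ}. Theorem \ref{large} is proved in Section 5. For double points, stationarity and the Horace method were combined in \cite{ABGO}.

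\section{Preliminaries}

We are computing the generic rank of a matrix of polynomials with rational coefficients, so we may take $K=\C$. Let $E=\C^{n+1}$, and identify $S^dE$ with the dual of the space of forms of degree $d$ on $\PP^n$. A \emph{point of order $s$} is the scheme defined by $\mathfrak m_P^{s+1}$. For $s\le d$ the conditions it imposes form the subspace
\[
F_s(P)=P^{d-s}S^sE\subseteq S^dE
\]
of dimension $\binom{n+s}{s}$, see \cite{IK}. We write $I_X(d)$ for the space of forms of degree $d$ vanishing on a scheme $X$. Throughout, $\ell=\binom{n+r}{r}$.

\begin{lemma}\label{rado}
Let $r_i\le d$ for all $i$. Suppose that every general union of points of orders $s_i\le r_i$, some of which may be omitted, has maximal rank in degree $d$. Then the interpolation problem has maximal rank for all $a_i$.
\end{lemma}

\begin{proof}
By Rado's theorem \cite{Ra}, general vectors chosen one in each of the subspaces $W_1,\dots,W_q$ span a space of dimension $\min_I(\dim\sum_{i\in I}W_i+q-|I|)$. Apply this in $S^dE/\sum F_{r_i-1}(P_i)$, where $F_{-1}=0$, to $a_i$ copies of the image of each $F_{r_i}(P_i)$. The rank of the problem is then
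\begin{equation}\label{radoformula}
\min_{I\subseteq\{1,\dots,k\}}\Big\{\dim\Big(\sum_{i\in I}F_{r_i}(P_i)+\sum_{i\notin I}F_{r_i-1}(P_i)\Big)+\sum_{i\notin I}a_i\Big\}.
\end{equation}
By hypothesis every term is at least $\min\{N,\sum l_i\}$.
\end{proof}

From now on we consider only fat points.

A \emph{family} in a vector space $V$ is a subspace depending algebraically on a parameter in an irreducible variety. A family $T(y)$ \emph{dominates} a family $U(x)$ if there is a dominant map $y\mapsto x$ with $U(x)\subseteq T(y)$. In a sum of families the parameters are independent and general. The \emph{core} of a family is the space of vectors which lie in its general member. If a group acting on $V$ preserves the family, then the core is a submodule.

\begin{lemma}[Stationarity, cf.\ \cite{Ad,Ne,BC}]\label{stat}
Let $U,Z\subseteq V$ be fixed subspaces, and let $T$ dominate the families $U_1,\dots,U_k$. Put
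\[
W_t=Z+U_1(x_1)+\dots+U_k(x_k)+T(y_1)+\dots+T(y_t).
\]
If $U\cap W_0\ne0$, then for some $t<\dim U$ the space $U\cap W_t$ does not depend on the parameters. In particular $U$ meets the core of $W_t$ nontrivially.
\end{lemma}

\begin{proof}
The nonzero spaces $U\cap W_t$ increase with $t$, so $U\cap W_t=U\cap W_{t+1}$ for some $t<\dim U$. By domination, $U\cap W_t=U\cap(W_t+U_i(x_i'))$ for general $x_i'$. The right hand side is symmetric in $x_i$ and $x_i'$, so $U\cap W_t$ does not depend on $x_i$. The same argument applies to the $y_i$.
\end{proof}

Since $S^dE$ is an irreducible $GL(E)$-module, we obtain the following.

\begin{coro}\label{window}
Let $d\ge r$ and let $X$ be a general union of points of order $\le r$. If $\dim I_X(d)\ge\ell^2$, then a further general point of order $\le r$ imposes independent conditions on $I_X(d)$. Consequently $\dim I_X(d)\le\max\{N-\deg X,\ell^2\}$ for every such $X$.
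\end{coro}

\section{Slowly growing spans}

Lemma \ref{stat} may need $\dim U$ steps. We show that, under numerical hypotheses, a small fraction of this number is enough.

Let $A',B'$ be vector spaces with $c=\dim A'\le\dim B'$ and $\dim A'+\dim B'\le n$. The group $\Gamma=SL(A')\times SL(B')$ acts transitively on $\Omega=(A'\setminus0)\times(B'\setminus0)$. Let $U$ be a $\Gamma$-module of dimension $u$, let $I_0$ be a finite set coloured with $\kappa\ge1$ colours, and let $\varphi$ be a $\Gamma$-equivariant rational map from $\Omega^{I_0}$ to a Grassmannian of subspaces of $U$. For a coloured set $J$ of general points of $\Omega$, put
\[
\Phi(J)=\sum_\iota\varphi(\iota)\subseteq U,
\]
where $\iota$ runs over the colour preserving injections $I_0\to J$. Let $J_0\subset J_1\subset\cdots$ be coloured sets of general points, where $J_t$ has $t$ more points of each colour than $I_0$.

\begin{prop}\label{slow}
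Let $e$ be an integer with $1\le e<c-1$, and put $t_0=u/e+8\kappa e$. Assume that
\begin{enumerate}
\item[(i)] $|I_0|+\kappa t_0<\binom{c+r}{r+1}$;
\item[(ii)] each colour occurs in $I_0$ more than $u+\kappa e\ell$ times.
\end{enumerate}
Then for some $t\le t_0$ the space $\Phi(J_t)$ does not depend on the points.
\end{prop}

\begin{proof}
Write $I+x$ and $I-x$ for adding and removing a point, and put $M_y(I)=\Phi(I+y)/\Phi(I)$. The \emph{size} of a coloured set is the vector counting its points of each colour.

\smallskip
\textbf{Step 1: the increments stabilize.}
There is $t_1$ with $e+1\le t_1\le e+1+u/e$ and $\dim\Phi(J_{t_1+1})-\dim\Phi(J_{t_1})\le e$. Then $\dim M_y(J_{t_1})\le e$ for $y$ of any colour. We claim that $M_y(J_{t_1})\to M_y(J')$ is onto for every $J'\supseteq J_{t_1}$. This is analogous to Macaulay's bound for small values of a Hilbert function.

For $I\subseteq J'$ let $\overline M(I)$ be the image of $M_y(I)$ in $M_y(J')$. By symmetry its dimension depends only on the size of $I$. The spaces $\overline M(J_0)\subseteq\dots\subseteq\overline M(J_{e+1})$ have dimension $\le e$, so $\overline M(J_i)=\overline M(J_{i+1})$ for some $i\le e$. If $I$ has the size of $J_i$, and $x\in J'\setminus I$ and $x'\in I$ have the same colour, it follows that
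\[
\overline M(I)=\overline M(I+x)=\overline M(I+x-x').
\]
Hence $\overline M(I)=\overline M(J_i)$ for all $I$ of this size. These spaces generate $M_y(J')$ by the definition of $\Phi$, and the claim follows.

Thus $M_y(I)\to M_y(I')$ is onto whenever $I\subseteq I'$ and $I$ has at least the size of $J_{t_1}$. For $t\ge t_1$, the sum over the colours of $\dim M_y(J_t)$ is nonincreasing and at most $\kappa e$. So it takes equal values at $t-3$ and $t$, for some $t$ with $t_1+3\le t\le t_1+3\kappa e+3\le t_0$. Put $J=J_t$. The maps $M_y(I)\to M_y(I')$ are isomorphisms whenever the sizes of $I\subseteq I'$ lie between those of $J_{t-3}$ and $J$.

If $M_x(J-x)=0$ for all $x\in J$, then $\Phi(J)=\Phi(J-x)$ for all $x$, and we are done. Assume that this fails for some colour.

\smallskip
\textbf{Step 2: a module which does not depend on the points.}
For $I\subseteq J$ with $|J\setminus I|\le2$, define
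\[
Y(I)=\operatorname{coker}\Big(\Phi(I)\longrightarrow\bigoplus_{z\in I}M_z(I-z)\Big).
\]
We regard it as a vector space over the function field $\C(\Omega^I)$. By our assumption and (ii),
\begin{equation}\label{big}
\dim Y(J)>\kappa e\ell .
\end{equation}
When we pass from $I$ to $I+x$, the old summands $M_z$ are unchanged by Step 1, and both the source and the target are extended by $M_x(I)$. By the snake lemma, $Y(I)\to Y(I+x)$ becomes an isomorphism after extension of scalars.

Let $\mathbb F=\C(\Omega^J)$. For each coordinate $\xi$ of a point $x\in J$, let $\partial_\xi$ act on $Y(J)=Y(J-x)\otimes\mathbb F$ through the second factor. Any two of these operators commute, since they kill a common basis taken from some $Y(J-x-x')$.

There is a basis killed by all the operators. Indeed, suppose that a basis $\beta$ is killed by the operators of the points in $S\subset J$. Let $x\notin S$, and let $\beta g$ be a basis lying in $Y(J-x)$. For a coordinate $\xi$ of $x$ write $\partial_\xi\beta=\beta R_\xi$, so that $\partial_\xi g+R_\xi g=0$. By commutativity, $R_\xi$ does not involve the points of $S$. Substitute general constants for these points in $g$, obtaining $g_0$. Then $\beta g_0$ is a basis killed by the operators of $S+x$, and we conclude by induction.

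Let $Y$ be the $\C$-span of such a basis. Then
\[
Y=\bigcap_{x\in J}Y(J-x),\qquad Y(I)=Y\otimes_\C\C(\Omega^I).
\]
All the constructions are $\Gamma$-equivariant. So $Y$ is a finite dimensional $\Gamma$-stable space of rational sections of an equivariant bundle, and hence a rational $\Gamma$-module.

Consider the image of $M_x(J-x)$ in $Y\otimes\mathbb F$. For each $x'\ne x$ it comes from $M_x(J-x-x')$, so it does not depend on $x'$. It is therefore given by an equivariant map $x\mapsto\varepsilon(x)\subseteq Y$, which is defined on all of $\Omega$ by transitivity. This map depends only on the colour of $x$, because the transposition of two points $x,x'$ of the same colour acts trivially on $Y\subseteq Y(J-x-x')$. By construction,
\begin{equation}\label{spanY}
\dim\varepsilon(x)\le e,\qquad Y=\sum_{x\in J}\varepsilon(x).
\end{equation}

\smallskip
\textbf{Step 3: the module is too small.}
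The stabilizer of a nonzero vector in $SL_q$ is $SL_{q-1}\ltimes\C^{q-1}$. For $q\ge3$ it is generated by conjugates of $SL_{q-1}$, so its representations of dimension $<q-1$ are trivial. Hence the stabilizer $\Gamma_x$ fixes $\varepsilon(x)$ pointwise. By transitivity, $Y$ is generated as a module by at most $\kappa e$ vectors fixed by one stabilizer $\Gamma_x$.

We have $\C[\Omega]=\C[A'\times B']$. By Frobenius reciprocity, the irreducible modules with a nonzero $\Gamma_x$-fixed vector are the $S^iA'\otimes S^jB'$, and in each of them the fixed vectors form a line. So only these modules occur in $Y$, each at most $\kappa e$ times. By \eqref{spanY}, one that occurs is spanned by $|J|$ vectors. Its dimension is at least $\dim S^{i+j}\C^c$, so (i) forces $i+j\le r$. Therefore $\dim Y\le\kappa e\ell$, contradicting \eqref{big}.
\end{proof}

\section{Polynomials of fixed degree}

In this section we prove Theorem \ref{fixed}. Let $X$ be a general union of fat points with $r_i+r_j<d$ for $i\neq j$, and let $r$ be the second largest order. If there is only one point, or if $r=0$, maximal rank is clear. If $(r,d)=(1,3)$ it follows from \cite{AH1}, by which general double points have maximal rank on cubics for $n\ge5$. So we assume
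\[
r\ge1,\qquad d\ge2r+1,\qquad(r,d)\ne(1,3).
\]
All the points have order $\le r$, except possibly one \emph{large point} of order $r_0$, with $r<r_0<d-r$. By adding simple points or removing points of order $\le r$, we may assume $N\le\deg X<N+\ell$. We must show that the conditions span $S^dE$. Asymptotic notation refers to $n\to\infty$ and is uniform in $X$.

Write $E=A\oplus B$ with $\dim A=\lfloor(n+1)/2\rfloor$, and let $G=GL(A)\times GL(B)$. Then $S^dE$ is the sum of the irreducible $G$-modules
\[
V_j=S^jA\otimes S^{d-j}B,\qquad0\le j\le d,
\]
which we call \emph{layers}. Put $v_j=\dim V_j$. We place the large point at some $b_0\in B$. Its conditions are then the sum of the spaces
\[
Z_j=S^jA\otimes b_0^{d-r_0}S^{r_0-j}B\subseteq V_j.
\]
We set $Z_j=0$ if $j>r_0$ or if there is no large point.

Given $x=([a],[b])\in\PP(A)\times\PP(B)$, choose complements $A'$ and $B'$ of $a$ and $b$. Then
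\begin{equation}\label{blocks}
V_j=\bigoplus_{p\le j,\ q\le d-j}a^{j-p}b^{d-j-q}\,S^pA'\otimes S^qB'.
\end{equation}
A \emph{piece} at $x$ is the sum of the summands indexed by a nonempty set $D$ of pairs $(p,q)$ which is closed under decreasing $p$ and $q$. It does not depend on the complements, and it varies $G$-equivariantly with $x$. We call $D$ its \emph{type} and $\max_D(p+q)$ its \emph{order}. A piece of order $s$ has dimension $\Theta(n^s)$. It lies in the piece $T_s(x)$ defined by $p+q\le s$, which has dimension at most $\binom{n+s}{s}$.

We first show that a layer behaves as expected when it receives many pieces of each small order.

\begin{prop}\label{layer}
Fix $0\le\rho\le r$ and $\eta>0$, and let $n$ be large. Consider $Z_j$ together with pieces of order $\le r$ in $V_j$ at general points. Assume that
\begin{enumerate}
\item[(a)] the dimensions of all these spaces add up to at most $v_j+n^{r+2/3}$;
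\item[(b)] for each $0\le s\le\rho$ there are at least $\eta n^{d-\rho}$ pieces of order $s$;
\item[(c)] if $d=2r+1$ and $\rho=r$, then there are at most $N/\ell+1$ pieces of order $r$, and each type occurring among them occurs at least $\eta n^{r+1}$ times.
\end{enumerate}
Then the sum of these spaces is direct or is equal to $V_j$.
\end{prop}

\begin{proof}
Let $U$ be one of the pieces, of order $s\ge1$. Let $W$ be the sum of $Z_j$ and of all the other pieces of order $\ge s$. It suffices to prove that $U\cap W=0$. Indeed, the pieces of order $0$ are general lines $\C a^jb^{d-j}$, and each of them increases the dimension until $V_j$ is filled.

Suppose $U\cap W\ne0$. By (a) and (b), there is a constant $c_1>0$ with
\begin{equation}\label{room}
\operatorname{codim}W\ge c_1n^{\nu},\qquad\nu=d-\rho+\min\{s-1,\rho\}.
\end{equation}
We have $\nu>r+s$, except when $d=2r+1$ and $\rho=r$, where $\nu=r+s$.

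\smallskip
\emph{Case $\nu>r+s$.} By Lemma \ref{stat}, adding fewer than $\dim U$ general spaces $T_r$ to $W$ gives a family $W'$ whose core meets $U$. We claim that $W'=V_j$. This gives $\operatorname{codim}W=O(n^{r+s})$, contradicting \eqref{room}.

If $Z_j=0$, the claim follows from the irreducibility of $V_j$. Suppose $Z_j\ne0$. Then $U\cap Z_j=0$: taking $b_0$ as a basis vector of $B'$, the monomials of $U$ have degree at most $r<d-r_0$ in $b_0$. So the core is strictly larger than $Z_j$. It is stable under $GL(A)$ and under the stabilizer of $[b_0]$ in $GL(B)$. The submodules for this group are the spaces $S^jA\otimes b_0^iS^{d-j-i}B$, which form a chain. Hence $W'$ contains
\[
S^jA\otimes b_0^{d-r_0-1}S^{r_0-j+1}B .
\]
By homogeneity this holds for general $b_0$ and general values of the other parameters. Now fix the other parameters and vary $b_0$. The displayed space contains the derivatives of the local sections of $Z_j$, so $W'$ is constant in $b_0$. As $b_0$ varies the spaces $Z_j$ span $V_j$, and the claim follows.

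\smallskip
\emph{Case $d=2r+1$, $\rho=r$.} Here $r\ge2$ and there is no large point. Fix the point $([a],[b])$ of $U$ and complements $A',B'$. The group $\Gamma$ of Section 3 preserves $U$, and $(a',b')\mapsto([a+a'],[b+b'])$ identifies $\Omega$ equivariantly with a dense open subset of $\PP(A)\times\PP(B)$.

Apply Lemma \ref{stat} with $T=T_{r-1}$, taking for $Z$ the sum of the pieces of order $r$ in $W$. We obtain $W'\supseteq W$, with $\dim W'/W=O(n^{r+s-1})$, such that $U\cap W'\neq0$ depends only on the positions of the pieces of order $r$. Let $I_0$ be the set of these pieces, coloured by type, and let $\varphi=U\cap W'$. The number $\kappa$ of colours is bounded, and $u=\dim U=O(n^s)$.

Let $e$ be a constant. For large $n$, hypothesis (ii) of Proposition \ref{slow} follows from (c). For hypothesis (i) we have
\[
|I_0|+\kappa t_0\le\frac{r!}{(2r+1)!}\,n^{r+1}+O(n^r),\qquad
\binom{c+r}{r+1}\sim\frac{n^{r+1}}{2^{r+1}(r+1)!},
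\]
and $2^{r+1}<\binom{2r+1}{r}$ for $r\ge2$. So the proposition applies. After adding at most $t_0$ general pieces of each colour to $W'$, the sum contains the nonzero constant space $\Phi(J_t)$. Its core is then a nonzero $G$-submodule, so the sum is $V_j$. Therefore
\[
\operatorname{codim}W\le O(n^{r+s-1})+\kappa\ell\,(u/e+8\kappa e)\le\big(c_2/e+o(1)\big)n^{r+s},
\]
with $c_2$ independent of $e$. Choosing $e>c_2/c_1$ contradicts \eqref{room}.
\end{proof}

Next we cut a point of order $\sigma\le r$ into pieces. Let $[i]_p$ denote the integer in $[p,p+d-\sigma]$ nearest to $i$. For $0\le i\le d$ and $0\le s\le\sigma$, the \emph{pattern} $(i,s)$ at $x$ is the following sum of summands of \eqref{blocks}. Each pair $(p,q)$ with $p+q\le\sigma$ appears in $h=\sigma+1-p-q$ consecutive layers, the first of which is
\[
[i]_p\quad\text{if }p+q\le s,\qquad\qquad[i+1]_p\quad\text{if }p+q>s .
\]
We write $(i)$ for $(i,\sigma)$, and we read $(i,-1)$ as $(i+1)$.

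The patterns $(i)$ and $(i,\sigma-1)$ differ only in the pairs with $p+q=\sigma$ and $p\le i<p+d-\sigma$. These lie in layer $i$ for the first pattern and in layer $i+1$ for the second. The \emph{tied pattern} $(i)^*$ is obtained by using, for each such pair, a space
\[
\big(\alpha\,a^{i-p}b^{d-i-q}+\alpha'a^{i+1-p}b^{d-i-1-q}\big)\,S^pA'\otimes S^qB'
\]
with certain nonzero constants $\alpha,\alpha'$. Taking lowest terms of its basis vectors gives $(i)$, and taking highest terms gives $(i,\sigma-1)$.

Put $w(j)=(r+2)^{-j}$, and let $\Psi_\tau$ be the automorphism of $S^dE$ which multiplies $V_j$ by $\tau^{w(j)}$, for real $\tau>0$. The same $\Psi_\tau$ will serve for all the points.

\begin{lemma}\label{limit}
Every pattern, tied or not, is equal to $\lim_{\tau\to0}\Psi_\tau F_\sigma(\tau^\lambda a+b)$ for a suitable $\lambda$. The nonzero components of an untied pattern in the layers are pieces.
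\end{lemma}

\begin{proof}
We have
\[
F_\sigma(a+b)=\bigoplus_{p+q\le\sigma}S^pA'\otimes S^qB'\otimes(a+b)^{d-\sigma}S^{h-1}\langle a,b\rangle .
\]
The last factor is an $h$-dimensional space of binary forms. Its $d-\sigma+h$ coordinates correspond to the layers $p,\dots,d-q$. A nonzero multiple of $(a+b)^{d-\sigma}$ has at least $d-\sigma+1$ terms, by the Vandermonde determinant. So all the Pl\"ucker coordinates of this factor are nonzero.

The space $\Psi_\tau F_\sigma(\tau^\lambda a+b)$ is obtained by scaling layer $j$ by $\tau^{w(j)+\lambda j}$. In the limit, the sets of $h$ layers of least total weight survive. The weight is strictly convex in $j$, so such a set is an interval. Its first layer $j$ lies in $[p,p+d-\sigma]$. Replacing $j$ by $j+1$ changes the total weight by $h(\lambda-\theta(j,h))$, where
\[
\theta(j,h)=\frac{w(j)-w(j+h)}{h}.
\]
For $1\le h\le r+1$ these numbers decrease strictly in the lexicographic order of $(j,h)$. Indeed they decrease in $h$ by convexity, and $\theta(j,h)\ge\theta(j,1)/(r+1)>\theta(j+1,1)$. Hence $\lambda$ slightly larger than $\theta(i,\sigma+1-s)$ gives $(i,s)$, and $\lambda=\theta(i,1)$ gives $(i)^*$.

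Finally, the limit is invariant under the stabilizer of $(a,b)$ in $G$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{patterns}
The patterns of order $\sigma\le r$ have the following properties.
\begin{enumerate}
\item[(i)] For all $0\le j\le d$ and $0\le s\le\sigma$, some untied pattern has a piece of order $s$ in $V_j$.
\item[(ii)] For $j\le\sigma$, changing $(j,0)$ into $(j+1)$ moves exactly one dimension from $V_j$ to $V_{j+\sigma+1}$.
\item[(iii)] The only piece of the pattern $(1)$ in the layers above $\sigma$ is the line $\C a^{\sigma+1}b^{d-\sigma-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $j<d-\sigma$, take $(j,s)$. The pairs with $p+q>s$ start above layer $j$, and $(0,s)$ starts in layer $j$. If $j\ge d-\sigma$, then $j>\sigma$, and we take $(i)$ with $i=j-\sigma+s$. A pair with $p\ge i$ ends in layer $\sigma-q<j$. Any other pair ends in a layer $\le j+s-p-q$, and $(s,0)$ ends in layer $j$.

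(ii) Only the pair $(0,0)$ moves. Its first layer changes from $j$ to $j+1$, since $j+1\le d-\sigma$.

(iii) The pair $(p,q)$ ends in layer $\max\{1,p\}+\sigma-p-q$. This is at most $\sigma$ unless $p=q=0$.
\end{proof}

The \emph{load} of an untied pattern is the vector of the dimensions of its components in $V_0,\dots,V_d$. The pairs with $p+q=\sigma$ account for all but a fraction $O(1/n)$ of the dimension. So the load of $(i)$ is $\binom{n+\sigma}{\sigma}(\pi_i+o(1))$, where $\pi_i$ is the probability vector obtained by placing mass $2^{-\sigma}\binom\sigma p$ at $[i]_p$, for $0\le p\le\sigma$. Similarly $(v_j)_j=N(\pi+o(1))$, where $\pi=(2^{-d}\binom dj)_j$.

\begin{lemma}\label{mix}
For each $\sigma\le r$ the vectors $\pi_0,\dots,\pi_d$ are linearly independent, and $\pi=\sum\mu_i\pi_i$ with all $\mu_i>0$.
\end{lemma}

\begin{proof}
Put $C_j=\mu_0+\dots+\mu_j$. Any solution has $C_d=1$. Let $\psi$ be the distribution function of the binomial law with parameters $d-\sigma$ and $1/2$. The mass of $\pi$ on $[0,j]$ is $\sum_p2^{-\sigma}\binom\sigma p\psi(j-p)$. The mass of $\sum\mu_i\pi_i$ on $[0,j]$ is the same sum, with $\psi(j-p)$ replaced by $C_j$ whenever $0\le j-p<d-\sigma$. So there is exactly one solution, given by
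\[
C_j=\sum_{u=0}^{d-\sigma-1}\binom\sigma{j-u}\psi(u)\Bigg/\sum_{u=0}^{d-\sigma-1}\binom\sigma{j-u},\qquad0\le j<d .
\]
This proves independence, and shows that $0<C_j<1$ for $j<d$. For $j\le d-2$, the difference $C_{j+1}-C_j$ has the sign of
\[
\sum_{0\le u<u'<d-\sigma}\big(\psi(u')-\psi(u)\big)\left[\binom\sigma{j-u}\binom\sigma{j+1-u'}-\binom\sigma{j-u'}\binom\sigma{j+1-u}\right].
\]
Each bracket is nonnegative by log-concavity. The bracket with $u=\max\{0,j-\sigma\}$ and $u'=u+1$ is positive, and it occurs because $d-\sigma\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\rho\le r$ be the order whose points have the largest total degree. The number of points of order $\rho$ is $k_\rho=\Theta(n^{d-\rho})$, and $d-\rho\ge r+1$. Put $\Delta=n^{r+1/2}$.

\smallskip
\textbf{Step 1: choice of the patterns.}
We assign a pattern to each point of order $\le r$. Let $L_j$ be the total load in layer $j$, including $Z_j$, when the tied patterns are replaced by their lowest terms. Define $L_j^+$ in the same way, using highest terms. We shall arrange, for a constant $\eta>0$, that
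\begin{enumerate}
\item[(1)] each untied pattern of order $\rho$ is used at least $2\eta n^{d-\rho}$ times, and the only tied patterns used are $(i)^*$ of order $\rho$, with $\rho<i<d$;
\item[(2)] $L_j=v_j$ for $j\le\rho$;
\item[(3)] $L_j\le v_j\le L_j^+$ for $j\ge\rho+2$;
\item[(4)] $L_j$ and $L_j^+$ are $v_j+O(\Delta)$ for all $j$.
\end{enumerate}

For $\rho<i<d$, let $\gamma_i$ be the dimension of the part of $(i)^*$ which is shared between two layers. It includes the pair $(\rho,0)$, so $\gamma_i=\Theta(n^\rho)$. Give the pattern $(i)^*$ to $\lfloor2(d-i)\Delta/\gamma_i\rfloor$ points of order $\rho$. Then
\[
L_j^+-L_j=2\Delta+O(\ell)\qquad\text{for }j\ge\rho+2 .
\]
Give each untied pattern to $\lceil3\eta n^{d-\rho}\rceil$ points of order $\rho$. Distribute the points of each order $\sigma\ne\rho$ among the patterns $(i)$ in the proportions of Lemma \ref{mix}, up to rounding.

We give the pattern $(i)$ to $y_i$ of the remaining points of order $\rho$. First choose real numbers $y_i$ such that
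\[
L_j=v_j\ \ (j\le\rho),\qquad L_j=v_j-\Delta\ \ (j\ge\rho+2),\qquad\sum_jL_j=\deg X .
\]
After division by $\binom{n+\rho}{\rho}$, these equations read
\[
\sum_iy_i\,(\pi_i+o(1))=k_\rho\,(\pi+O(\eta)+o(1)).
\]
By Lemma \ref{mix} they have a positive solution if $\eta$ is a small constant and $n$ is large. The condition $\sum L_j=\deg X$ says that $\sum y_i$ is the number of remaining points. Round the $y_i$ to integers with the same sum. This changes the loads by $O(\ell)$.

By Lemma \ref{patterns}(ii), we can restore (2) by $O(\ell)$ changes, in either direction, between the patterns $(j,0)$ and $(j+1)$ with $j\le\rho$. The other loads change by $O(\ell)$. Since $\ell=o(\Delta)$ and $\Delta=o(n^{d-\rho})$, conditions (1)--(4) now hold.

\smallskip
\textbf{Step 2: the patterns span.}
The map $\Psi_\tau$ preserves $\bigoplus Z_j$. By Lemma \ref{limit} and semicontinuity, it suffices to show that the chosen patterns at general points, together with the $Z_j$, span $S^dE$. All these spaces are compatible with the decomposition
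\[
S^dE=V_0\oplus\dots\oplus V_\rho\oplus V',\qquad V'=\bigoplus_{j>\rho}V_j .
\]
Spanning is an open condition, so we can treat each summand separately.

Set aside $f=\lfloor\eta n^{d-\rho}\rfloor$ points of order $\rho$ with pattern $(1)$. By Lemma \ref{patterns}(iii), their components in $V'$ are $f$ general lines $\C a^{\rho+1}b^{d-\rho-1}\subseteq V_{\rho+1}$. Omit these lines, and replace all the tied patterns by their lowest terms, or all by their highest terms. In either case Proposition \ref{layer} applies in every layer. Indeed, each point gives at most one piece in a layer, (a) follows from (4), and (b) and (c) follow from (1), Lemma \ref{patterns}(i) and $\deg X<N+\ell$.

By (2), the layers $V_0,\dots,V_\rho$ are spanned. The dimensions of all the components in $V'$ add up to at least $\dim V'$. Let $W$ be the sum of these components, without the $f$ lines. We have $L_{\rho+1}-f\le v_{\rho+1}$ by (4), and $L_j\le v_j$ for $j\ge\rho+2$ by (3). So the lowest terms of the basis vectors of these components are independent, and
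\[
\dim V'/W\le f .
\]
By (3), the highest terms span $V_j$ for each $j\ge\rho+2$, so $W+V_{\rho+1}=V'$. Thus the lines $\C a^{\rho+1}b^{d-\rho-1}$ span $V'/W$. The space $W$ does not depend on the $f$ points set aside, so their $f$ general lines already span $V'/W$.

This proves maximal rank for fat points, and Lemma \ref{rado} gives the general case. The necessity of $r_i+r_j<d$ for solving Hermite problems was noted in the introduction.
\end{proof}

\section{Polynomials of large degree}

We now prove Theorem \ref{large}. The case $n=1$ is classical Hermite interpolation, so let $n\ge2$ and assume \eqref{crit}. Fix a hyperplane $H$ and put
\[
N(e)=\binom{n+e}{n},\qquad v(e)=\binom{n-1+e}{n-1},\qquad\omega=2m\ell^2 .
\]
Since $v(2r)\le\ell^2$, we have $d-2r>2r$.

For $Q\in H$ let $D_\mu(Q)$ be the scheme with ideal $\mathfrak m_Q^\mu+\mathcal I_H^{\mu-1}$. Its degree is one less than that of the fat point of multiplicity $\mu$. For a scheme $Z$, let $Z^{(t)}$ be its $t$-th residual, defined by $\mathcal I_Z:\mathcal I_H^t$, and put $z_t(Z)=\deg(Z^{(t)}\cap H)$. We use the following case of the differential Horace lemma.

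\begin{lemma}[{\cite[Lemma 2.3]{AH2}}]\label{horace}
Let $Y$ be a zero-dimensional scheme whose trace on $H$ imposes independent conditions in degree $e$, and let $g=v(e)-z_0(Y)$. Let $X$ be the union of $Y$ and of $g$ general fat points of multiplicities $\mu_1,\dots,\mu_g$, and assume $\deg X\ge N(e)$. If no nonzero form of degree $e-1$ vanishes on $Y^{(1)}\cup D_{\mu_1}(Q_1)\cup\dots\cup D_{\mu_g}(Q_g)$, for general $Q_i\in H$, then $I_X(e)=0$.
\end{lemma}

A \emph{residue} is a fat point of multiplicity $\le r$ supported on $H$, or a scheme $D_\mu(Q)$ with $\mu\le m$. The residual of a residue is a residue or is empty, and its $r$-th residual is empty. For $d-r\le e\le d$, a \emph{configuration of level $e$} is a scheme $X\cup Z$, where $X$ is a general union of points of order $\le r$, $Z$ is a union of residues at general points of $H$, and
\begin{equation}\label{config}
\deg X+\deg Z\ge N(e),\qquad z_t(Z)\le v(e-t)-\omega\ell\quad(0\le t\le r).
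\end{equation}

\begin{lemma}\label{step}
Let $X\cup Z$ be a configuration of level $e>d-r$. There is a configuration $X'\cup Z'$ of level $e-1$ such that $I_{X'\cup Z'}(e-1)=0$ implies $I_{X\cup Z}(e)=0$.
\end{lemma}

\begin{proof}
Move points of $X$ to general points of $H$, one at a time, until the degree of the trace exceeds $v(e)-\ell^2$. The trace of a component supported on $H$ has at least $n/(n+r)$ of its degree. So moving all the points would give a trace of degree at least
\[
\frac{nN(e)}{n+r}=v(e)+\frac{e-r}{n+r}\,v(e)\ge v(e)+\frac{v(e-1)}2\ge v(e)+\ell^3 .
\]
Hence the process stops, with at least $\ell^2$ points left. The trace is a general union of fat points of $H$, and it imposes independent conditions by Corollary \ref{window} applied in $H$. Apply Lemma \ref{horace} with $g<\ell^2$ of the points left, and let $X'\cup Z'$ be the resulting scheme. Its degree is at least $N(e)-v(e)=N(e-1)$.

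For a residue, or a point of order $\le r$ supported on $H$, we have $z_{t+1}\le\frac r{n-1+r}z_t$. For $e'\ge2r$ we also have
\[
\frac r{n-1+r}\,v(e')=\Big(1-\frac{(n-1)(e'-r)}{(n-1+r)e'}\Big)v(e'-1)\le\Big(1-\frac1{2m}\Big)v(e'-1).
\]
The $g$ new schemes $D_\mu$ contribute at most $\ell^3$ to each $z_t$. By \eqref{crit}, it follows that
\[
z_t(Z')\le\Big(1-\frac1{2m}\Big)v(e-1-t)+\ell^3\le v(e-1-t)-2m\ell^3 ,
\]
which is \eqref{config} at level $e-1$.
\end{proof}

\begin{lemma}\label{finish}
Let $X\cup Z$ be a configuration of level $e$ in which at least $\omega$ components of $Z$ are simple points. Then $I_{X\cup Z}(e)=0$.
\end{lemma}

\begin{proof}
Write $Z=Z_0\cup\Sigma$, where $\Sigma$ consists of $\omega$ simple points. For unions $X'$ and $Z'$ of components of $X$ and $Z_0$, and for $0\le t\le r$, put
\[
h_t(X',Z')=\dim I_{X'\cup Z'^{(t)}}(e-t),\qquad\chi_t(X',Z')=N(e-t)-\deg X'-\deg Z'^{(t)} .
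\]
Then $h_t\ge\chi_t$, and $\chi_t-\chi_{t+1}\ge\omega\ell$ by \eqref{config}. We claim that
\begin{equation}\label{claim}
h_t\le\max\{\chi_t,\,(2r-2t+1)\ell^2\}.
\end{equation}
For $t=r$ this is Corollary \ref{window}. Let $t<r$, and argue by descending induction. Impose the components of $Z'^{(t)}$ one at a time on $I_{X'}(e-t)$. If each of them imposes independent conditions, then \eqref{claim} follows from Corollary \ref{window}.

Otherwise, let $Z''\subseteq Z'$ consist of the components preceding the first failure. Apply Lemma \ref{stat}, with $U$ given by the failing component and $T=F_r(P)+F_r(Q)$, where $P\in\PP^n$ and $Q\in H$ are general. We obtain a nonzero core which is stable under the stabilizer of $H$. Every nonzero submodule of $S^{e-t}E$ for this group contains all the $Q^{e-t}$ with $Q\in H$. So, after fewer than $2\ell^2$ further conditions, all the forms vanish on $H$. Thus
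\[
h_t(X',Z'')\le h_{t+1}(X',Z'')+2\ell^2 .
\]
Since $h_t\ge\chi_t>\chi_{t+1}+2\ell^2$, we get $h_{t+1}(X',Z'')>\chi_{t+1}(X',Z'')$. By induction, $h_{t+1}(X',Z'')\le(2r-2t-1)\ell^2$. As $h_t(X',Z')\le h_t(X',Z'')$, this proves \eqref{claim}.

We have $\chi_0(X,Z_0)\le\omega$, so $h_0(X,Z_0)\le\omega$. Since $\deg Z=\sum_tz_t(Z)$, \eqref{config} gives $\deg X\ge\omega\ell$. So we can remove $\omega$ points from $X$, obtaining $X'$. Then
\[
\chi_1(X',Z_0)\le\chi_0(X',Z_0)-\omega\ell\le\omega ,
\]
and so $h_1(X',Z_0)\le\omega$. The removed points are general, hence $h_1(X,Z_0)=0$. Therefore $I_{X\cup Z_0}(e)$ has dimension at most $\omega$ and restricts injectively to $H$. No nonzero element of it vanishes at the $\omega$ general points of $\Sigma\subset H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Lemma \ref{rado}, and by adding simple points, it suffices to show that $I_X(d)=0$ for a general union $X$ of points of order $\le r$ with $\deg X\ge N$. This is a configuration of level $d$ with $Z=\emptyset$. The first application of Lemma \ref{step} moves more than $(v(d)-\ell^2)/\ell\ge m\omega$ points to $H$. So at least $\omega$ of them have the same order $\rho\le r$.

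If $\rho=0$, then $X$ has $\omega\ge\ell^2$ general simple points, and we conclude by applying Corollary \ref{window} to the rest of $X$. If $\rho>0$, apply Lemma \ref{step} $\rho$ times in all. The $\omega$ points become simple points of $H$, and Lemma \ref{finish} applies.

It remains to check \eqref{crit} in the two stated ranges. We have
\[
v(d-2r)=\prod_{i=1}^{n-1}\Big(1+\frac{d-2r}i\Big),\qquad\ell=m\prod_{i=1}^{n-1}\Big(1+\frac r{i+1}\Big).
\]
If $d\ge3m^8$, then $1+d-2r\ge5m^5(1+r/2)^3$. For $i\ge2$ we have $(1+\frac r{i+1})^3\le1+\frac{m^3}{i}\le1+\frac{d-2r}i$. Multiplying these inequalities gives \eqref{crit}.

If $n=10m$ and $d\ge10m$, then
\[
v(d-2r)\ge\binom{18m}{8m}\ge\binom{18}8^m=43758^m,\qquad\ell=\frac1{11}\binom{11m}m\le\frac{30^m}{11},
\]
and \eqref{crit} follows. For $n\ge10m$, increasing $n$ by one multiplies the left hand side of \eqref{crit} by at least $1+8m/n$, and the right hand side by at most $1+7r/n$. So \eqref{crit} holds for all $n,d\ge10m$.
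\end{proof}

\begin{thebibliography}{ABGO}
\bibitem[ABGO]{ABGO} H.~Abo, M.~C.~Brambilla, F.~Galuppi, A.~Oneto, Non-defectivity of Segre--Veronese varieties, Proc. Amer. Math. Soc. Ser. B 11 (2024), 589--602.
\bibitem[\AA d]{Ad} B.~\AA dlandsvik, Varieties with an extremal number of degenerate higher secant varieties, J. Reine Angew. Math. 392 (1988).
\bibitem[AH1]{AH1} J.~Alexander, A.~Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. 4 (1995), 201--222.
\bibitem[AH2]{AH2} J.~Alexander, A.~Hirschowitz, An asymptotic vanishing theorem for generic unions of multiple points, Invent. Math. 140 (2000), 303--325; arXiv:alg-geom/9703037.
\bibitem[BB]{BB} E.~Ballico, M.~C.~Brambilla, Postulation of general quartuple fat point schemes in $\PP^3$, arXiv:0810.1372.
\bibitem[BBCS]{BBCS} E.~Ballico, M.~C.~Brambilla, F.~Caruso, M.~Sala, Postulation of general quintuple fat point schemes in $\PP^3$, arXiv:1103.5317.
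\bibitem[BC]{BC} A.~Taveira Blomenhofer, A.~Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.
\bibitem[BDL]{BDL} M.~Boij, E.~Dannetun, S.~Lundqvist, Independence of generic forms and the Fr\"oberg conjecture, arXiv:2605.03872.
\bibitem[BO]{BO} M.~C.~Brambilla, G.~Ottaviani, On partial polynomial interpolation, Linear Algebra Appl. 435 (2011), 1415--1445; arXiv:0705.4448.
\bibitem[CM]{CM} C.~Ciliberto, R.~Miranda, Linear systems of plane curves with base points of equal multiplicity, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[Dr]{Dr} J.~Draisma, A tropical approach to secant dimensions, J. Pure Appl. Algebra 212 (2008).
\bibitem[DJ]{DJ} M.~Dumnicki, W.~Jarnicki, New effective bounds on the dimension of a linear system in $\PP^2$, J. Symbolic Comput. 42 (2007).
\bibitem[IK]{IK} A.~Iarrobino, V.~Kanev, Power sums, Gorenstein algebras, and determinantal loci, Lecture Notes in Math. 1721, Springer, 1999.
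\bibitem[Ne]{Ne} G.~Nenashev, A note on Fr\"oberg's conjecture for forms of equal degrees, C. R. Math. Acad. Sci. Paris 355 (2017).
\bibitem[OA]{OA} OpenAI, Nagata's conjecture for plane curves; Maximal multipoint Seshadri constants in higher dimensions, preprints (2026), github.com/openai/math.
\bibitem[Ra]{Ra} R.~Rado, A theorem on independence relations, Quart. J. Math. 13 (1942), 83--89.
\end{thebibliography}

\end{document}
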